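# Efficiency of Randomization Tests for Adaptive Urns and General Response-Adaptive Designs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Limit theorems for adaptive urn designs support tests that assume identically distributed responses. A randomization test needs no such assumption and remains exact under every time trend, but its cost in power after adaptive allocation has been studied mainly by simulation. We determine when there is a cost, for an arbitrary two-treatment design. Three properties are equivalent:

- randomization tests attain the local power envelope of tests that assume exchangeable responses;
- the responses, with treatment labels removed, are asymptotically exchangeable under local alternatives;
- under re-randomization, the difference in means is asymptotically normal given the allocation proportion, whose law depends only on the earliest responses.

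No stability or convergence of the design is assumed. For binary responses and fixed alternatives, we also identify the optimal log p-value up to $O(\log n)$. The adaptive randomly reinforced urn loses nothing to first order in either regime. The drop-the-loser urn loses at every fixed alternative, and every design with regret $O(\sqrt n)$ loses at some local alternative.

*MSC:* 60F05, 62G10, 62L05. *Keywords:* clinical trials, exchangeability, generalized Pólya urn, power envelope, randomization test, time trends.

## 1. Introduction

An adaptive randomly reinforced urn (ARRU) holds red and white balls, with a proportion $Z_n$ of red ones after $n$ draws. The color drawn assigns a patient to treatment $\mathcal T_1$ or $\mathcal T_2$. The response is turned into a reinforcement, bounded and bounded away from zero, and the urn is updated with the replacement matrix

$$
\begin{bmatrix} D_{1,n+1}\mathbf 1_{\{Z_n\le\hat\rho_{1,n}\}}&0\\ 0&D_{2,n+1}\mathbf 1_{\{Z_n\ge\hat\rho_{2,n}\}}\end{bmatrix}.
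$$

The thresholds are estimated from earlier data. Ghiglietti, Vidyashankar and Rosenberger [6] introduced this model and proved a law of large numbers and a central limit theorem (CLT) for its allocation proportion. Let $m_1,m_2$ be the mean reinforcements, and suppose that the thresholds converge a.s. to constants $0<\rho_2\le\rho_1<1$. By [6] and [2],

$$
Z_n\ \xrightarrow{a.s.}\ \begin{cases}\rho_1&\text{if }m_1>m_2,\\ Z_\infty\in[\rho_2,\rho_1]&\text{if }m_1=m_2,\\ \rho_2&\text{if }m_1<m_2.\end{cases}\tag{1.1}
$$

Such theorems are available for many designs [12]. They serve inference at the end of the trial, and they rest on the *population model*, in which the responses to each treatment are i.i.d. The *randomization model* assumes nothing about the responses. One holds them fixed, reruns the design, and compares the observed statistic with its rerun values. Hoeffding [11] showed that, for complete randomization, this costs no power asymptotically. For which adaptive designs does that remain true?

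We show that the answer is governed by the *blinded sequence*: the responses in order of arrival, without treatment labels. Theorem 2.1 states that there is no local loss of power if and only if this sequence is asymptotically exchangeable. It also states that this happens if and only if the ordinary randomization distribution obeys a CLT. Thus Hoeffding's theorem and a converse hold across all response-adaptive designs. The main difficulty is to derive normality from exchangeability when nothing is known about the design. Theorem 2.2 gives a simple test of the condition, and Theorem 2.3 treats fixed alternatives.

We now describe the closest earlier work. Wei [25] constructed exact tests for the randomized play-the-winner rule. Rosenberger [22] proved asymptotic normality of a permutation statistic for that rule, under conditions on the fixed responses. Simon and Simon [23] established exactness for general adaptive designs. Ham and Qiu [9] computed local power for a two-stage scheme, and Nair and Janson [18] constructed exact tests by weighted resampling. Local asymptotics in the population model are developed in [10]. As far as we know, no general criterion for efficiency or normality of the randomization test was available.

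Several of our tools are classical. Conditional most powerful tests go back to Lehmann and Stein [17], and the use of two independent re-randomizations to Hoeffding [11]. Theorem 2.3 follows Bahadur's approach to likelihood ratio statistics [4]. Its exponent is a directed information, whose role in testing for known stationary processes was identified in [19].

### 1.1. Applications to clinical trials

Time trends are a central objection to response-adaptive randomization [20, 21]. When the patient population and the allocation probabilities both drift, population tests can lose control of the type I error. Randomization tests keep that control, but simulations have shown large losses of power for some designs [24].

Our results separate the two situations. Designs whose allocation probabilities converge, including the ARRU, obtain exact protection at no first-order cost. Designs that shift patients toward the better treatment when the effect is of order $n^{-1/2}$ cannot do so, whatever statistic is used.

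### 1.2. Structure of the paper

Section 2 contains the model, the main results and their application to particular designs. Section 3 collects estimates on likelihood ratios and power envelopes. Section 4 proves the main results, and Section 5 discusses extensions and limitations.

## 2. Model assumptions, notation and main results

Let $X_i=1$ if patient $i$ receives $\mathcal T_1$ and $X_i=0$ otherwise, and let $\xi_i\in\mathbb R$ be the observed response. A *design* specifies the probabilities

$$\pi_i=P(X_i=1\mid X_1,\xi_1,\dots,X_{i-1},\xi_{i-1})$$

as measurable functions of the history. They may depend on the sample size $n$ and may equal $0$ or $1$. Auxiliary randomization is allowed, since it can be integrated out. Put $N_{1,m}=\sum_{i\le m}X_i$, $N_{2,m}=m-N_{1,m}$ and $\boldsymbol\xi=(\xi_1,\dots,\xi_n)$.

The null hypothesis is that no response is affected by the treatment. Given $\boldsymbol\xi=y$, the assignments then have the *randomization distribution*

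$$R(x\mid y)=\prod_{i\le n}\pi_i^{x_i}(1-\pi_i)^{1-x_i},$$

with $\pi_i$ evaluated along $(x,y)$. A test $\phi(x,y)\in[0,1]$ has level $\alpha$ for every response sequence exactly when

$$\sum_xR(x\mid y)\phi(x,y)\le\alpha\quad\text{for all }y.\tag{2.1}$$

We call such a test a *randomization test*.

Fix integers $k=k_n=o(n)$. We call $\phi$ a *population test* if the left side of (2.1), averaged over the permutations of $y_{k+1},\dots,y_n$, is at most $\alpha$ for all $y$. These are the tests that have level $\alpha$ whenever the later responses are exchangeable given the first $k$. The basic case is $k=0$. We allow $k\to\infty$ because the null limit $Z_\infty$ in (1.1) can depend on the first few responses.

### 2.1. Central limit theorem and its converse

Let $F$ be a law with variance $\sigma^2>0$ and a finite moment generating function near zero. Let $s(y)$ be $y$ standardized under $F$, and put $s_i=s(\xi_i)$. Define

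$$\kappa(t)=\log\int e^{ts}\,dF,\qquad f_a(y)=\exp\{as(y)/\sqrt n-\kappa(a/\sqrt n)\}.$$

Under $P_{a,b}$, a response has conditional density $f_a$ with respect to $F$ on $\mathcal T_1$, and $f_b$ on $\mathcal T_2$. This covers local alternatives for Bernoulli, normal, Poisson and exponential responses. We write $P$ and $E$ when $a=b=0$.

Let $\beta^{\rm pop}_n(\alpha)$ and $\beta^{\rm rand}_n(\alpha)$ be the largest powers against $P_{a,b}$ in the two classes of tests. The *loss of power* is

$$\Lambda_n(a,b)=\sup_{0\le\alpha\le1}\{\beta^{\rm pop}_n(\alpha)-\beta^{\rm rand}_n(\alpha)\}\ \ge0.$$

Let $d_n(a,b)$ be the total variation distance between the law of $\boldsymbol\xi$ under $P_{a,b}$ and its law after $\xi_{k+1},\dots,\xi_n$ have been randomly shuffled. Finally, put

$$V=\frac{N_{1,n}}n,\qquad U=\frac1{\sqrt n}\sum_{i\le n}(X_i-V)s_i=\sqrt n\,V(1-V)\frac{\bar\xi_1-\bar\xi_2}{\sigma},$$

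where $\bar\xi_1,\bar\xi_2$ are the treatment means. Throughout, $\zeta$ is an independent standard normal variable.

**Theorem 2.1.** *For every sequence of designs, the following are equivalent.*

*(i) $\Lambda_n(a,b)\to0$ for all $a,b$.*

*(ii) $d_n(a,b)\to0$ for all $a,b$.*

*(iii) For every bounded continuous $f$ on $\mathbb R\times[0,1]$,*

$$E[f(U,V)\mid\boldsymbol\xi]-\int Ef\big(\sqrt{z(1-z)}\,\zeta,\,z\big)\,\lambda_n(dz)\longrightarrow0\quad\text{in }P\text{-probability},$$

*where $\lambda_n$ is the conditional law of $V$ given $\xi_1,\dots,\xi_k$.*

We call a sequence of designs *lossless* if these conditions hold. The conditional expectation in (iii) is the average over re-randomizations.

Condition (i) allows a different test for each alternative. The next result shows that, when the allocation proportion has a constant limit, the ordinary test is enough. Let $\hat\sigma^2$ be the sample variance of $\boldsymbol\xi$, let $z_\alpha=\Phi^{-1}(1-\alpha)$, and put

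$$t_n=\frac{\bar\xi_1-\bar\xi_2}{\hat\sigma\sqrt{1/N_{1,n}+1/N_{2,n}}},$$

with $t_n=0$ if the ratio is undefined.

**Corollary 2.1.** *Suppose that the designs are lossless.*

*(a) If $V(1-V)$ is bounded away from zero in $P$-probability, the one-sided randomization p-value of $t_n$ equals $1-\Phi(t_n)+o(1)$ in probability under every $P_{a,b}$.*

*(b) If $V\to\rho\in(0,1)$ in $P$-probability and $a>b$, this test has limiting power*

$$\Phi\big((a-b)\sqrt{\rho(1-\rho)}-z_\alpha\big).$$

*No test of level $\alpha$ under all the null laws $P_{c,c}$ has higher limiting power.*

*(c) $E_{a,b}\chi(V)-E\chi(V)\to0$ for all $a,b$ and all continuous $\chi$. Consequently, the worst-case regret over local alternatives, divided by $\sqrt n$, tends to infinity.*

Here regret is the expected number of patients on the inferior treatment times the difference in mean response. Trade-offs between regret and concentration of the sample sizes, related to (c), appear in [5, 7].

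To check the condition, let $X'$ be a second assignment sequence drawn from $R(\cdot\mid\boldsymbol\xi)$, conditionally independent of $X$. Primes denote quantities computed from $X'$.

**Theorem 2.2.** *Let the design not depend on $n$, and suppose that, in $P$-probability,*

$$\frac{N_{1,n}}n\to\Pi,\qquad\frac1n\sum_{i\le n}X_iX_i'\to A,$$

*where the limits may be random. Assume that $k_n\to\infty$ or that $\Pi$ is constant. Then the design is lossless if and only if $A=\Pi\Pi'$ a.s.*

In words, two reruns on the same responses must agree exactly as often as their allocation proportions would predict.

### 2.2. Law of large numbers for the p-value

Let the responses be binary, with fixed success probabilities $p_1,p_2\in(0,1)$, and let $Q$ be the law of the trial. Let $G_n$ be the logarithm of the maximized likelihood ratio for testing $p_1=p_2$, and let $\mathsf p_n$ be its randomization p-value.

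Write $H(p)=-p\log p-(1-p)\log(1-p)$, let $\bar\xi$ be the overall success rate, and define

$$B_n=\log Q(\boldsymbol\xi)+nH(\bar\xi).$$

This is the log likelihood ratio of the true law of the blinded sequence against the best-fitting i.i.d. law. Put $\bar p_i=Q(\xi_i=1\mid\xi_1,\dots,\xi_{i-1})$ and $\bar p=n^{-1}\sum_i\bar p_i$.

**Theorem 2.3.** *For every sequence of designs, the following hold.*

*(a) With $Q$-probability tending to one,*

$$G_n-B_n-4\log(n+1)\ \le\ -\log\mathsf p_n\ \le\ G_n-B_n+2\log n.$$

*The upper bound holds for every p-value that is valid for all response sequences.*

*(b) The quantity $(n+1)^3e^{-G_n}$ is a valid p-value under every i.i.d. null hypothesis.*

*(c) $B_n=nH(\bar p)-\sum_iH(\bar p_i)+O(\sqrt n)$ in $L^1(Q)$. In particular, $B_n/n\to0$ in probability if and only if $n^{-1}\sum_i(\bar p_i-\bar p)^2\to0$ in probability.*

Thus the likelihood ratio randomization test is optimal for every design, up to $O(\log n)$ in the log p-value. To the same accuracy, it falls short of the population p-value in (b) by $B_n$.

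### 2.3. Application to clinical trials (revisited)

**Corollary 2.2.** *Let the design not depend on $n$.*

*(a) If $\pi_n$ converges in $P$-probability, the design is lossless, provided that $k_n\to\infty$ or the limit is constant.*

*(b) If $\pi_n$ converges in $Q$-probability, then $B_n/n\to0$ in probability.*

For the ARRU, $\pi_{n+1}=Z_n$. By (1.1), both parts apply whenever the thresholds converge a.s. to constants in $(0,1)$. Corollary 2.1(a) applies as well, although the null limit $Z_\infty$ may be random. Corollary 2.2 also covers the randomized play-the-winner urn [3, 26] and the doubly adaptive biased coin under the convergence conditions of [14].

The drop-the-loser urn [16] behaves differently. It starts with one immigration ball and equally many red and white balls. If the immigration ball is drawn, it is returned with one ball of each color and the draw is repeated. Otherwise the color determines the treatment, and the ball is returned only after a success. This urn attains the lower bound on allocation variance for its target [13].

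**Proposition 2.1.** *The drop-the-loser urn is lossless for every Bernoulli law $F$. However, $\liminf_n E_QB_n/n>0$ whenever $p_1\ne p_2$.*

So minimal allocation variance does not guarantee optimal randomization inference. Two further cases complete the picture.

- Zelen's play-the-winner rule [27], started with a fair coin, produces only two assignment sequences for each $y$. By (2.1), every randomization test has power at most $2\alpha$.
- By Corollary 2.1(c), no design with worst-case regret $O(\sqrt n)$ is lossless. This includes Thompson sampling with Gaussian priors for bounded responses [1].

## 3. Likelihood ratios and related estimates

Write $\|\cdot\|$ for the norm of $L^2(P)$. Let $L^{(m)}_{a,b}$ be the likelihood ratio of $P_{a,b}$ to $P$ for the first $m$ patients. The design probabilities cancel, so

$$L^{(m)}_{a,b}=\prod_{i\le m}f_a(\xi_i)^{X_i}f_b(\xi_i)^{1-X_i}.$$

Put $L_{a,b}=L^{(n)}_{a,b}$ and $M_{a,b}=E[L_{a,b}\mid\boldsymbol\xi]$, the likelihood ratio of the blinded sequence.

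Let $\mathcal S$ be generated by $\xi_1,\dots,\xi_k$ and the unordered collection of the remaining responses. Write $\mathsf S=E[\,\cdot\mid\mathcal S]$. Then $2d_n(a,b)=E|M_{a,b}-\mathsf SM_{a,b}|$. We also use

$$W=\frac1{\sqrt n}\sum_is_i,\qquad T=\frac1{\sqrt n}\sum_iX_is_i=U+VW,\qquad c(z)=b+(a-b)z.$$

### 3.1. Moments and increments

**Lemma 3.1.** *The following hold for large $n$, uniformly over designs and over parameters in compact sets. In (a) and (c), the $o(1)$ terms are bounded by deterministic null sequences.*

*(a) We have*

$$\begin{aligned}\log L_{a,b}&=bW-\tfrac12b^2+(a-b)T-\tfrac12(a^2-b^2)V+o(1)\\&=c(V)W-\tfrac12c(V)^2+(a-b)U-\tfrac12(a-b)^2V(1-V)+o(1).\end{aligned}$$

*(b) Every positive moment of $L^{(m)}_{a,b}$ is bounded. On the first $m$ patients, the total variation distance between $P_{a+\gamma,b+\gamma}$ and $P_{\gamma,\gamma}$ is at most $(|a|+|b|)\sqrt{m/n}$.*

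*(c) We have*

$$L^{(m)}_{a,b}L^{(m)}_{\gamma,\gamma}=L^{(m)}_{a+\gamma,b+\gamma}\exp\{\gamma(aN_{1,m}+bN_{2,m})/n+o(1)\}.$$

*(d) $\|M_{a,b}-E[M_{a,b}\mid\xi_1,\dots,\xi_m]\|^2\le C(1-m/n)$. Moreover, $M_{a,b}$ is at distance $O(n^{-1/2})$ from the subspace $\mathcal H$ spanned by the constants and all square-integrable variables $h(\xi_1,\dots,\xi_{i-1})s_i$.*

*(e) Let $k=0$ and $e_r=n^{-r/2}\sum_{|I|=r}\prod_{i\in I}s_i$. Then $\|L_{\gamma,\gamma}-\sum_r\gamma^re_r\|\to0$. For fixed $\varepsilon\in(0,1)$ and $m=\lfloor\varepsilon n\rfloor$,*

$$\|\mathsf SL^{(m)}_{\gamma/\varepsilon,\gamma/\varepsilon}-L_{\gamma,\gamma}\|\to0.$$

**Proof.** Parts (a) and (c) follow from $\kappa(t)=t^2/2+O(|t|^3)$.

For (b), use $\int f_a^p\,dF\le1+C_p/n$ and condition successively. Each patient contributes at most $(1+o(1))\max(a^2,b^2)/(2n)$ to the relative entropy of the two laws. Pinsker's inequality gives the second claim.

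For (d), the $i$th increment of the martingale $E[M_{a,b}\mid\xi_1,\dots,\xi_i]$ is

$$h_i\{f_a(\xi_i)-1\}+\tilde h_i\{f_b(\xi_i)-1\},$$

where $h_i$ and $\tilde h_i$ are the conditional expectations of $L^{(i-1)}_{a,b}X_i$ and $L^{(i-1)}_{a,b}(1-X_i)$ given $\xi_1,\dots,\xi_{i-1}$. They are bounded in $L^2$ and independent of $\xi_i$. Also $f_a-1=as/\sqrt n+O(1/n)$ in $L^2(F)$. Both claims follow from the orthogonality of martingale differences.

For (e), put $g_\gamma=1+\gamma s/\sqrt n$. The integrals of $f_\gamma^2$, $f_\gamma g_\gamma$ and $g_\gamma^2$ all equal $1+\gamma^2/n+o(1/n)$. Expanding the square gives

$$\Big\|L^{(m)}_{\gamma,\gamma}-\prod_{i\le m}g_\gamma(\xi_i)\Big\|\to0.$$

For $m=n$, the product is $\sum_r\gamma^re_r$. For general $m$, the symmetrization of $\prod_{i\le m}g_{\gamma/\varepsilon}(\xi_i)$ is

$$\sum_r(\gamma/\varepsilon)^r\binom mr\binom nr^{-1}e_r.$$

The $e_r$ are orthogonal and $\|e_r\|^2\le1/r!$. The ratio of binomial coefficients is at most $\varepsilon^r$ and tends to $\varepsilon^r$. Dominated convergence completes the proof. ∎

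In particular, $W,T,U$ have bounded exponential moments of every order, and $P_{a,b}$ is contiguous to $P$.

### 3.2. Power envelopes

Fix $(a,b)$ and write $L=L_{a,b}$. For $\mathcal G=\sigma(\boldsymbol\xi)$ or $\mathcal G=\mathcal S$, put

$$\bar F_{\mathcal G}(t)=P(L>t\mid\mathcal G),\qquad\Psi_{\mathcal G}(x)=E[(L-x)^+\mid\mathcal G].$$

**Lemma 3.2.** *For every design and $n$,*

$$\int_0^1(\beta^{\rm pop}_n-\beta^{\rm rand}_n)\,d\alpha=\frac12\int_0^\infty E\{\bar F_{\boldsymbol\xi}(t)-\bar F_{\mathcal S}(t)\}^2\,dt.\tag{3.1}$$

*Moreover, for every $K>0$,*

$$2d_n\le\sqrt{2K\Lambda_n}+\frac{\|L\|^2}{2K},\qquad\Lambda_n\le E\sup_{x\ge0}|\Psi_{\boldsymbol\xi}(x)-\Psi_{\mathcal S}(x)|.\tag{3.2}$$

**Proof.** The two classes of tests are defined by $E[\phi\mid\mathcal G]\le\alpha$. For such a test,

$$E[L\phi\mid\mathcal G]=\int_0^\infty E[\phi\mathbf 1_{\{L>t\}}\mid\mathcal G]\,dt\le\int_0^\infty\min\{\alpha,\bar F_{\mathcal G}(t)\}\,dt.$$

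The conditional Neyman–Pearson test gives equality. Hence the envelope equals

$$E\int_0^\infty\min\{\alpha,\bar F_{\mathcal G}(t)\}\,dt=E\inf_{x\ge0}\{\alpha x+\Psi_{\mathcal G}(x)\}.$$

This proves the second inequality in (3.2). Since $\int_0^1\min(\alpha,u)\,d\alpha=u-u^2/2$ and $\bar F_{\mathcal S}=\mathsf S\bar F_{\boldsymbol\xi}$, it also proves (3.1).

Finally, $M_{a,b}-\mathsf SM_{a,b}=\int_0^\infty(\bar F_{\boldsymbol\xi}-\bar F_{\mathcal S})\,dt$. On $[0,K]$, apply Cauchy–Schwarz and (3.1). The rest of the integral has $L^1$ norm at most $2E(L-K)^+\le\|L\|^2/(2K)$. ∎

### 3.3. Conditional Laplace transforms

**Lemma 3.3.** *Let $\mu_n,\mu_n^*$ be random probability measures on $\mathbb R\times[0,1]$. Assume that $E\int e^{u|t|}\,d(\mu_n+\mu_n^*)$ is asymptotically bounded for every $u>0$. Suppose that $\int g\,d(\mu_n-\mu_n^*)\to0$ in probability for all $g$ in one of the following classes:*

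- *the bounded continuous functions;*
- *the functions $e^{ut+vz}$ with $u,v$ rational and $u\ne0$.*

*Then $\int f(W,t,z)\,d(\mu_n-\mu_n^*)\to0$ in $L^2$ for every continuous $f$ with $|f(w,t,z)|\le Ce^{C(|w|+|t|)}$.*

**Proof.** Consider the continuous functions $g$ for which $g/\cosh t$ vanishes at infinity, with norm $\sup|g|/\cosh t$. A continuous linear functional on this space is a signed measure whose total variation integrates $\cosh t$. If it annihilates the exponentials with rational $v$ and rational $0<|u|<1$, its Laplace transform vanishes on an open set, so it is zero.

By Hahn–Banach, every bounded continuous $g$ is therefore within $\varepsilon\cosh t$ of a finite combination of those exponentials. Thus convergence for the second class implies convergence for the first.

The moment assumptions allow us to truncate $f$ to compact support, with an arbitrarily small error in $L^2$. The Stone–Weierstrass theorem then approximates $f$ uniformly by sums of products $f_1(w)f_2(t,z)$ of bounded continuous functions. The conclusion holds for each product. ∎

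## 4. Proofs of the main results

### 4.1. Proof of Theorem 2.1

**(i) implies (ii).** Use the first inequality in (3.2) and Lemma 3.1(b). Let $n\to\infty$ and then $K\to\infty$.

**(iii) implies (i).** Fix $x\ge0$. By Lemma 3.1(a), $(L-x)^+$ differs by $o(1)$ in $L^1$ from a continuous function of $(W,U,V)$ of at most exponential growth. By (iii) and Lemma 3.3, $\Psi_{\boldsymbol\xi}(x)$ therefore differs by $o(1)$ in $L^1$ from a function of $(W,\xi_1,\dots,\xi_k)$. That function is $\mathcal S$-measurable, so

$$E|\Psi_{\boldsymbol\xi}(x)-\Psi_{\mathcal S}(x)|\to0.$$

Both functions of $x$ are nonincreasing and 1-Lipschitz, and their means are at most $\|L\|^2/(4x)$. A finite grid in $x$ now shows that the expected supremum in (3.2) tends to zero.

**(ii) implies (iii).** Steps 1–4 treat $k=0$ and use (ii) only for rational $(a,b)$. It suffices to show that every subsequence has a further subsequence along which (iii) holds. By (ii) and the bounded third moments,

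$$\|M_{a,b}-\mathsf SM_{a,b}\|\to0.\tag{4.1}$$

*Step 1: the first patients determine the law of the blinded total.* Fix rational $a,b,\gamma$. Let $\varepsilon=1/j$ with $j\ge2$, $m=\lfloor\varepsilon n\rfloor$ and $\gamma'=\gamma/\varepsilon$. The operator $\mathsf S$ is self-adjoint. By Lemma 3.1(e), (4.1) and the martingale property,

$$E[M_{a,b}L_{\gamma,\gamma}]=E[M_{a,b}L^{(m)}_{\gamma',\gamma'}]+o(1)=E[L^{(m)}_{a,b}L^{(m)}_{\gamma',\gamma'}]+o(1).$$

By Lemma 3.1(c) and then (b), this equals

$$E_{a+\gamma',b+\gamma'}\,e^{\gamma c(N_{1,m}/m)}+o(1)=E_{\gamma',\gamma'}\,e^{\gamma c(N_{1,m}/m)}+O(\sqrt\varepsilon)+o(1).\tag{4.2}$$

The constant in $O(\sqrt\varepsilon)$ depends only on $a,b,\gamma$. Crucially, the last probability measure does not depend on $(a,b)$.

Pass to a subsequence along which both of the following hold:

- for all rational $\gamma$ and all $j$, the law of $N_{1,m}/m$ under $P_{\gamma',\gamma'}$ converges to some $\eta_{\gamma,j}$;
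- for all rational $u$, the law of $V$ under $P_{u,0}$ converges to some $\nu_u$.

Let $\eta_\gamma$ be a limit point of $\eta_{\gamma,j}$ as $j\to\infty$. Then (4.2) gives

$$E[M_{a,b}L_{\gamma,\gamma}]\longrightarrow\int e^{\gamma c(z)}\,\eta_\gamma(dz).\tag{4.3}$$

*Step 2: all these limit laws coincide.* Take $(a,b)=(u-\gamma,-\gamma)$. By Lemma 3.1(c) with $m=n$, the left side of (4.3) is also $e^{-\gamma^2}E_{u,0}e^{u\gamma V}+o(1)$. Therefore

$$\int e^{u\gamma z}\,\nu_u(dz)=\int e^{u\gamma z}\,\eta_\gamma(dz)\quad\text{for all rational }u,\gamma.\tag{4.4}$$

We show by induction that all $\nu_u$ and $\eta_\gamma$ with $u,\gamma\ne0$ have the same moments. Suppose that their moments of order less than $r$ agree. The measures live on $[0,1]$, so expanding (4.4) gives

$$\Big|\int z^r\,d\nu_u-\int z^r\,d\eta_\gamma\Big|\le e|u\gamma|\quad\text{for }0<|u\gamma|\le1.$$

Letting $\gamma\to0$ shows that the first moment integral does not depend on $u$. Letting $u\to0$ then shows that the second has the same value for every $\gamma$. Hence all these measures equal a single law $\lambda$.

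Define $\tilde M=\int L_{c(z),c(z)}\,\lambda(dz)$ and $D=\mathsf SM_{a,b}-\tilde M$. The function $D$ is symmetric in the responses and bounded in $L^2$. By (4.3) and Lemma 3.1(c),

$$E[DL_{\gamma,\gamma}]\to0\quad\text{for all rational }\gamma.\tag{4.5}$$

*Step 3: $\|D\|\to0$.* Write $D=\sum_ID_I$ for the Hoeffding decomposition. Thus $D_I$ depends on $(\xi_i)_{i\in I}$ and is centered in each of these variables, and distinct components are orthogonal. Put $D_r=\sum_{|I|=r}D_I$. Lemma 3.1(d) applies to $M_{a,b}$ and, by averaging, to $\tilde M$. By (4.1), its conclusions hold for $D$ up to $o(1)$.

First we control high orders. By symmetry,

$$\|D-E[D\mid\xi_1,\dots,\xi_m]\|^2=\sum_r\Big\{1-\binom mr\binom nr^{-1}\Big\}\|D_r\|^2.$$

Take $m=\lfloor(1-1/K)n\rfloor$. For $r\ge K$, the ratio of binomial coefficients is at most $(m/n)^K\le1/e$. Hence

$$\limsup_n\sum_{r\ge K}\|D_r\|^2\le C/K.\tag{4.6}$$

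Next fix $r$. By (4.5) and Lemma 3.1(e), $\sum_l\gamma^lE[De_l]\to0$ for rational $\gamma$. The coefficients are bounded by $C/\sqrt{l!}$. Every coefficientwise limit defines an entire function that vanishes on the rationals, so $E[De_r]\to0$.

It remains to show that $D_r$ is nearly a multiple of $e_r$. Let $Q_i$ project onto multiples of $s$ in the variable $\xi_i$. Projection onto $\mathcal H$ acts on $D_I$ as $Q_{\max I}$. By Lemma 3.1(d),

$$\delta_n:=\sum_{I\ne\emptyset}\|(1-Q_{\max I})D_I\|^2\to0.$$

Symmetry makes $\|(1-Q_i)D_I\|$ the same for all $i\in I$. Since the $Q_i$ commute,

$$\sum_{|I|=r}\Big\|D_I-\prod_{i\in I}Q_iD_I\Big\|^2\le r\delta_n.$$

By symmetry again, $\sum_{|I|=r}\prod_{i\in I}Q_iD_I$ is the projection of $D$ onto $e_r$. As $\|e_r\|^2\to1/r!$, we obtain

$$\|D_r\|^2\le\frac{(E[De_r])^2}{\|e_r\|^2}+r\delta_n\to0.$$

Together with (4.6) and (4.1), this proves $\|M_{a,b}-\tilde M\|\to0$.

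*Step 4: identification of the randomization distribution.* Let $\mu_n$ be the conditional law of $(T,V)$ given $\boldsymbol\xi$. Let $\mu_n^*$ be the law of $(zW+\sqrt{z(1-z)}\,\zeta,\,z)$, with $W$ held fixed and $z\sim\lambda$. Put $u=a-b$ and $v=(b^2-a^2)/2$. Lemma 3.1(a) and a Gaussian integral give

$$M_{a,b}=e^{bW-b^2/2+o(1)}\int e^{ut+vz}\,d\mu_n,\qquad\tilde M=e^{bW-b^2/2+o(1)}\int e^{ut+vz}\,d\mu_n^*.$$

Every rational pair $(u,v)$ with $u\ne0$ arises from a rational pair $(a,b)$. Since $W$ is tight, Step 3 verifies the hypothesis of Lemma 3.3.

Apply that lemma to $f(t-zW,z)$. This gives (iii) with $\lambda$ in place of $\lambda_n$. Taking functions of $z$ alone shows that $\lambda_n\to\lambda$, so (iii) holds along the subsequence.

*Step 5: general $k=o(n)$.* Given $(\xi_1,\dots,\xi_k)=y$, the remaining patients follow a design in which $X_1,\dots,X_k$ act as auxiliary randomization. By Lemma 3.1(a) and (b), deleting the first $k$ patients and replacing $n$ by $n-k$ changes $L_{a,b}$ by $o(1)$ in $L^1$. It changes $(U,V)$ by $o(1)$ in probability.

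Let $d_n^y(a,b)$ be the distance from exchangeability for this residual design, and enumerate the rational pairs as $(a_j,b_j)$. By (ii), the mean over $y$ of $\sum_j2^{-j}d_n^y(a_j,b_j)$ tends to zero.

Suppose that (iii) fails. Then there are $f$, $\delta>0$ and a subsequence such that the residual design has $L^1$ error at least $\delta$ in (iii), for a set of $y$ of probability at least $\delta$. Choose $y_n$ in this set so that $\sum_j2^{-j}d_n^{y_n}(a_j,b_j)\to0$. The resulting sequence of designs contradicts Steps 1–4. ∎

### 4.2. Proof of Corollary 2.1

For (a), apply (iii) to $g(u/\sqrt{z(1-z)})\chi(z)$, where $g$ is bounded and continuous and $\chi$ is a continuous cutoff vanishing near $0$ and $1$. The statistic $\hat\sigma$ depends only on $\boldsymbol\xi$ and converges to $\sigma$. Hence the randomization distribution function of $t_n$ converges to $\Phi$, uniformly, in $P$-probability. Contiguity gives the same under $P_{a,b}$.

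For (b), put $c=c(\rho)$. By (iii) and Lemma 3.3, $W$ and $U$ are asymptotically independent under $P$. Thus $U\Rightarrow N(0,\rho(1-\rho))$ also under $P_{c,c}$. Lemma 3.1(a) gives

$$\log(L_{a,b}/L_{c,c})=(a-b)U-\tfrac12(a-b)^2\rho(1-\rho)+o_P(1).$$

Le Cam's third lemma and the Neyman–Pearson lemma prove the claim.

For (c), Lemmas 3.1(a) and 3.3 together with (iii) give

$$E_{a,b}\chi(V)=E\int\chi(z)e^{c(z)W-c(z)^2/2}\,\lambda_n(dz)+o(1).$$

The first $k$ terms of $W$ can be deleted with error $o(1)$. The other terms are independent of $\lambda_n$, and the exponential then has mean $1+o(1)$. This proves the first assertion.

It follows that the expected numbers of patients on the inferior treatment under $P_{a,-a}$ and $P_{-a,a}$ sum to $n+o(n)$. For $a>0$, the difference in means is $(2a\sigma+o(1))/\sqrt n$. One of the two regrets is therefore at least $(a\sigma+o(1))\sqrt n$, and $a$ is arbitrary. ∎

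### 4.3. Proof of Theorem 2.2

We use the martingale CLT of [8, Corollary 3.1] with the Cramér–Wold device. For nested filtrations, it states that the conditional Lindeberg condition and convergence in probability of the conditional covariance imply stable convergence to a centered normal law with the limiting covariance.

Apply it to $n^{-1/2}s_i(1,X_i,X_i')$, with the filtration generated at time $i$ by the responses up to $i$ and both assignment sequences up to $i+1$. The Lindeberg condition holds because the $s_i$ are i.i.d. with finite variance. It follows that $(U,U')$ converges stably to a conditionally centered normal pair with covariance

$$\begin{pmatrix}\Pi(1-\Pi)&A-\Pi\Pi'\\A-\Pi\Pi'&\Pi'(1-\Pi')\end{pmatrix}.$$

For any square-integrable statistic $\Delta$, conditional independence gives

$$E\big(E[\Delta\mid\boldsymbol\xi]\big)^2=E[\Delta\Delta'].\tag{4.7}$$

Suppose that $A=\Pi\Pi'$. Put $\bar f(z)=Ef(\sqrt{z(1-z)}\,\zeta,z)$ and $\Delta=f(U,V)-\bar f(V)$. The right side of (4.7) tends to zero.

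If $k\to\infty$, then $V-N_{1,k}/k\to0$ in probability. The law of $N_{1,k}$ given $\boldsymbol\xi$ depends only on the first $k$ responses. Hence

$$E[\bar f(V)\mid\boldsymbol\xi]-E[\bar f(V)\mid\xi_1,\dots,\xi_k]\to0$$

in probability. If $\Pi$ is constant, this is immediate for every $k$. Thus (iii) holds.

Conversely, assume (iii) and take $\Delta=U^2-V(1-V)$. By Lemma 3.3, the left side of (4.7) tends to zero. By the CLT and uniform integrability, the right side tends to $2E(A-\Pi\Pi')^2$. Hence $A=\Pi\Pi'$ a.s. ∎

### 4.4. Proof of Theorem 2.3

Let $\ell_\theta(x,y)$ be the Bernoulli likelihood at $\theta\in[0,1]^2$, and put $\hat\ell=\max_\theta\ell_\theta$. The probability of a blinded sequence is

$$Q_\theta(y)=\sum_xR(x\mid y)\ell_\theta(x,y).$$

By definition, $G_n-B_n=\log\{\hat\ell(X,\boldsymbol\xi)/Q(\boldsymbol\xi)\}$. A maximizer is determined by $N_{1,n}$ and the two success counts. Thus $\hat\ell\le\sum_{\theta\in\Gamma}\ell_\theta$ for a fixed set $\Gamma$ of at most $(n+1)^3$ points.

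Given $y$, the statistic $G_n$ is an increasing function of $\hat\ell$. Markov's inequality under $R(\cdot\mid\boldsymbol\xi)$ gives

$$\mathsf p_n\le\frac{\sum_{\theta\in\Gamma}Q_\theta(\boldsymbol\xi)}{\hat\ell(X,\boldsymbol\xi)}=e^{-(G_n-B_n)}\sum_{\theta\in\Gamma}\frac{Q_\theta(\boldsymbol\xi)}{Q(\boldsymbol\xi)}.$$

The last sum has $Q$-mean $|\Gamma|$. It therefore exceeds $(n+1)^4$ with probability at most $1/(n+1)$. This proves the lower bound in (a).

Let $\mathsf p$ be valid for all response sequences. It is then valid under $\tilde Q(x,y)=Q(y)R(x\mid y)$. Put

$$J=\frac{dQ}{d\tilde Q}=\frac{\ell_{p_1,p_2}(X,\boldsymbol\xi)}{Q(\boldsymbol\xi)}.$$

We have $J\le e^{Cn}$ and $\log J\le G_n-B_n$. Validity implies $E_{\tilde Q}\min(1/\mathsf p,K)\le1+\log K$ for $K\ge1$. Therefore

$$Q(\mathsf pJ\le n^{-2})\le n^{-2}E_{\tilde Q}\min(1/\mathsf p,\,n^2e^{Cn})=O(1/n).$$

This proves the upper bound in (a).

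Under an i.i.d. null with success probability $p$, we have $e^{G_n}\le\sum_{\theta\in\Gamma}\ell_\theta/\ell_{p,p}$. Its mean is at most $|\Gamma|$, which proves (b).

Each $\bar p_i$ lies between $p_1$ and $p_2$. Hence $\log Q(\boldsymbol\xi)+\sum_iH(\bar p_i)$ and $n(\bar\xi-\bar p)$ are martingales with bounded increments. Also $|H(x)-H(\bar p)|\le C|x-\bar p|$ for all $x\in[0,1]$. This gives the expansion in (c). Finally, $H''$ is bounded and at most $-4$ between $p_1$ and $p_2$, so

$$2\sum_i(\bar p_i-\bar p)^2\le nH(\bar p)-\sum_iH(\bar p_i)\le C\sum_i(\bar p_i-\bar p)^2.\tag{4.8}$$

This completes the proof. ∎

### 4.5. Proof of Corollary 2.2

Suppose that $\pi_n\to\Pi$ in $P$-probability. Both $X_i-\pi_i$ and $X_iX_i'-\pi_i\pi_i'$ are bounded martingale differences. Hence Theorem 2.2 applies with $A=\Pi\Pi'$.

Under $Q$,

$$\bar p_i=p_2+(p_1-p_2)E_Q[\pi_i\mid\xi_1,\dots,\xi_{i-1}].$$

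If $\pi_i$ converges in probability, bounded convergence and the martingale convergence theorem show that $\bar p_i$ converges in $L^2$. Apply Theorem 2.3(c). ∎

### 4.6. Proof of Proposition 2.1

Let $b_i$ be the number of colored balls after patient $i$, and put $q_j=1-p_j$. The number $I$ of immigration draws before the next patient satisfies

$$P(I\ge j\mid b_i)=\prod_{l=0}^{j-1}(b_i+1+2l)^{-1}.$$

Thus $E[e^{2I}\mid b_i]$ is finite and tends to one as $b_i\to\infty$. A ball is then removed with probability at least $\min(q_1,q_2)$. Consequently, for some $\theta<1$,

$$E[e^{b_{i+1}}\mid\text{past}]\le\theta e^{b_i}+C.$$

It follows that $\sup_iEe^{b_i}<\infty$. The state with no colored balls is accessible from every state, so its return times have finite mean.

*The null case.* Put $\epsilon_i=2X_i-1$. Condition on the responses and on the history up to a visit to the state with no colored balls. The law of the later assignments is then invariant under exchanging colors. Hence, for $i<j$,

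$$|E[\epsilon_i\epsilon_j\mid\boldsymbol\xi]|\le P(b_l>0\text{ for all }i\le l<j\mid\boldsymbol\xi).$$

The longest gap between visits up to time $n$ is $o(n)$ a.s. Therefore

$$n^{-2}\sum_{i,j\le n}E\big|E[\epsilon_i\epsilon_j\mid\boldsymbol\xi]\big|\to0.$$

This expression bounds the second moments of both $n^{-1}\sum\epsilon_i$ and $n^{-1}\sum\epsilon_i\epsilon_i'$. Theorem 2.2 applies with $\Pi=1/2$ and $A=1/4$.

*Fixed alternatives.* Put

$$\rho=\frac{q_2}{q_1+q_2},\qquad p^*=\rho p_1+(1-\rho)p_2,\qquad w=\frac{p_1-p_2}{q_1+q_2}\ne0,\qquad\psi_i=\epsilon_i(1-\xi_i).$$

The sum $\sum_{i\le n}\psi_i$ is the number of white balls minus the number of red balls, so it is bounded in $L^2(Q)$. Given the past and $X_i$, the means of $\psi_i$ and $\xi_i-p^*$ are $(q_1+q_2)(X_i-\rho)$ and $(p_1-p_2)(X_i-\rho)$. Hence $E_QN_{1,n}/n\to\rho$, and the variables

$$\omega_i=\xi_i-p^*-w\psi_i$$

are martingale differences. In particular, $\bar\xi$ and $\bar p$ converge to $p^*$ in $L^2$. The conditional second moment of $\omega_i$ is affine in $X_i$, and evaluating it at $\rho$ gives

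$$\frac1n\sum_{i\le n}E_Q\omega_i^2\to v:=p^*(1-p^*)+w^2(1-p^*).$$

Suppose that $n^{-1}\sum_iE_Q(\bar p_i-\bar p)^2\to0$ along a subsequence. Divide the patients into consecutive blocks of fixed length $h$. Consider the root mean square of the block sums of $\xi_i-p^*$, averaged over blocks and over $Q$.

The decomposition $\xi_i-p^*=(\xi_i-\bar p_i)+(\bar p_i-p^*)$ shows that it tends to $\sqrt{hp^*(1-p^*)}$. The decomposition $\xi_i-p^*=\omega_i+w\psi_i$ shows that its limit is at least $\sqrt{hv}-C$, with $C$ independent of $h$. Since $v>p^*(1-p^*)$, these statements conflict for large $h$. Theorem 2.3(c) and (4.8) finish the proof. ∎

## 5. Extensions to multi-color urn models

The proof of Theorem 2.3 applies to $K$ treatments. One replaces $(n+1)^3$ by $(n+1)^{2K}$ and adjusts the coefficient of $\log(n+1)$.

We have not extended Theorem 2.1 to $K>2$. Its proof uses the fact that, given $W$, the two parameters $(a,b)$ generate the full Laplace transform of $(T,V)$. With $K$ treatments there are $K$ such parameters and $2(K-1)$ statistics.

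The results concern the hypothesis that treatment affects no individual response. Validity holds for every response sequence, while power is evaluated under stationary alternatives. Theorem 2.1 gives no rate of convergence. We have also not checked its condition for the efficient designs of [15], whose allocation probabilities do not converge.

## References

1. Agrawal, S. and Goyal, N. (2017). Near-optimal regret bounds for Thompson sampling. *J. ACM* **64**.
2. Aletti, G., Ghiglietti, A. and Vidyashankar, A. N. (2018). Dynamics of an adaptive randomly reinforced urn. *Bernoulli* **24**. arXiv:1508.02629.
3. Athreya, K. B. and Karlin, S. (1968). Embedding of urn schemes into continuous time Markov branching processes and related limit theorems. *Ann. Math. Statist.* **39**.
4. Bahadur, R. R. (1967). An optimal property of the likelihood ratio statistic. *Proc. Fifth Berkeley Symp.* **1**.
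5. Chen, Y. and Lu, J. (2026). Bandit allocational instability. arXiv:2602.07472.
6. Ghiglietti, A., Vidyashankar, A. N. and Rosenberger, W. F. (2017). Central limit theorem for an adaptive randomly reinforced urn model. *Ann. Appl. Probab.* **27**. arXiv:1502.06130.
7. Halder, B., Sengupta, I., Chowdhury, K., Praharaj, S. and Khamaru, K. (2026). Stabilizing bandits using regularization: precise regret and a quantitative central limit theorem. arXiv:2603.10184.
8. Hall, P. and Heyde, C. C. (1980). *Martingale Limit Theory and Its Application*. Academic Press.
9. Ham, D. W. and Qiu, J. (2023). Hypothesis testing in adaptively sampled data: ART to maximize power beyond iid sampling. *TEST* **32**.
10. Hirano, K. and Porter, J. R. (2023). Asymptotic representations for sequential decisions, adaptive experiments, and batched bandits. arXiv:2302.03117.
11. Hoeffding, W. (1952). The large-sample power of tests based on permutations of observations. *Ann. Math. Statist.* **23**.
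12. Hu, F. and Rosenberger, W. F. (2006). *The Theory of Response-Adaptive Randomization in Clinical Trials*. Wiley.
13. Hu, F., Rosenberger, W. F. and Zhang, L.-X. (2006). Asymptotically best response-adaptive randomization procedures. *J. Statist. Plann. Inference* **136**.
14. Hu, F. and Zhang, L.-X. (2004). Asymptotic properties of doubly adaptive biased coin designs for multitreatment clinical trials. *Ann. Statist.* **32**.
15. Hu, F., Zhang, L.-X. and He, X. (2009). Efficient randomized-adaptive designs. *Ann. Statist.* **37**.
16. Ivanova, A. (2003). A play-the-winner-type urn design with reduced variability. *Metrika* **58**.
17. Lehmann, E. L. and Stein, C. (1949). On the theory of some non-parametric hypotheses. *Ann. Math. Statist.* **20**.
18. Nair, Y. and Janson, L. (2023). Randomization tests for adaptively collected data. arXiv:2301.05365.
19. Permuter, H. H., Kim, Y.-H. and Weissman, T. (2011). Interpretations of directed information in portfolio theory, data compression, and hypothesis testing. *IEEE Trans. Inform. Theory* **57**.
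20. Proschan, M. and Evans, S. (2020). Resist the temptation of response-adaptive randomization. *Clin. Infect. Dis.* **71**.
21. Robertson, D. S., Lee, K. M., López-Kolkovska, B. C. and Villar, S. S. (2023). Response-adaptive randomization in clinical trials: from myths to practical considerations. *Statist. Sci.* **38**.
22. Rosenberger, W. F. (1993). Asymptotic inference with response-adaptive treatment allocation designs. *Ann. Statist.* **21**.
23. Simon, R. and Simon, N. R. (2011). Using randomization tests to preserve type I error with response adaptive and covariate adaptive randomization. *Statist. Probab. Lett.* **81**.
24. Villar, S. S., Bowden, J. and Wason, J. (2018). Response-adaptive designs for binary responses: how to offer patient benefit while being robust to time trends? *Pharm. Stat.* **17**.
25. Wei, L. J. (1988). Exact two-sample permutation tests based on the randomized play-the-winner rule. *Biometrika* **75**.
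26. Wei, L. J. and Durham, S. (1978). The randomized play-the-winner rule in medical trials. *J. Amer. Statist. Assoc.* **73**.
27. Zelen, M. (1969). Play the winner rule and the controlled clinical trial. *J. Amer. Statist. Assoc.* **64**.
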